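\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dbar}{\bar\partial}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newtheorem{maintheo}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}
\newenvironment{defin}{\medskip\noindent{\it Definition:\/} }{\medskip}

\title[Almost holomorphic sections under a lower Ricci bound]
{Scaling asymptotics of almost holomorphic sections on symplectic manifolds with a lower Ricci bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
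Shiffman and Zelditch showed that the Szeg\"o kernels $\Pi_N$ of an almost complex symplectic manifold resemble the Heisenberg kernel at the scale $N^{-1/2}$. The constants in their theorem, and in its later versions, depend on the injectivity radius and on derivatives of the almost complex structure. For the spectral Szeg\"o kernel we prove leading order asymptotics that are uniform under lower bounds for the Ricci curvature and the volumes of balls alone. The Nijenhuis tensor is arbitrary, and the usual spectral gap can fail. The peak sections are Gaussian, with an error bounded above and below by powers of the change in a volume density. At each point this error is small outside a bounded number of dyadic scales. We also extend the partial $C^0$ estimate to symplectic manifolds, and show by example that the exceptional scales cannot be removed.
\end{abstract}

\maketitle
\tableofcontents

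\section*{Introduction}

We ask which geometric bounds are needed for the scaling asymptotics of Szeg\"o kernels on symplectic manifolds. Let $(M,\om)$ be a compact connected symplectic manifold of dimension $n=2m$, with a compatible almost complex structure $J$ and metric $g=\om(\cdot,J\cdot)$. Let $L\to M$ be a hermitian line bundle with a connection of curvature $-2i\om$. The main theorem of Shiffman and Zelditch \cite{SZ} states that, in suitable coordinates and frames about any point,
\begin{equation}\label{SZ}
N^{-m}\Pi_N\Big(\frac z{\sqrt N},\frac{z'}{\sqrt N}\Big)
=\pi^{-m}e^{z\cdot\bar z'-\frac12(|z|^2+|z'|^2)}\big[1+O(N^{-1/2})\big],
\end{equation}
and that the bracket has a complete expansion. Here $J$ is fixed. We determine what remains of \eqref{SZ} when $M$ and $J$ degenerate, subject only to lower bounds on Ricci curvature and volume.

The projectors of \cite{SZ} come from a construction of Boutet de Monvel and Guillemin \cite{BG} which involves choices. A uniform statement needs a canonical projector, and we use that of Guillemin and Uribe \cite{GU}. Put $\dbar=\nabla^{0,1}$ and $\Box_N=\dbar^*\dbar$ on sections of $L^N$. Let $H^0_J(M,L^N)$ be the span of the eigensections of $\Box_N$ with eigenvalue at most $N$, and let $\Pi_N(y,x)$ be the kernel of the orthogonal projection onto it, with respect to $dV=\om^m/m!$. For fixed $J$ and large $N$, every eigenvalue is either $O(1)$ or at least $2N-O(1)$. Thus $\Pi_N$ is the generalized Bergman kernel, for which \eqref{SZ} was proved by Ma and Marinescu \cite{MM}. If $J$ is integrable and $\Ric>-Ng$, it is the ordinary Bergman kernel.

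\begin{defin}
Let $\kappa\ge1$ and $0<v\le1$, and let $c_n$ be the volume of the unit ball of $\R^n$. We call $M$ {\it $(\kappa,v)$-bounded at $x$} if $\Ric\ge-\kappa g$ on $M$ and
$$\vol B(y,\rho)\ge v\,c_n\rho^n\qquad\text{whenever } d(x,y)\le\kappa^{-1/2},\ \rho\le\kappa^{-1/2}.$$
We call $M$ {\it $(\kappa,v)$-bounded} if this holds at every $x$. We write $D$ for the least common multiple of the positive integers not exceeding $1/v$.
\end{defin}

Since $\vol M\ge\pi^m/m!$, a lower Ricci bound and an upper diameter bound already provide such $\kappa$ and $v$. Our error terms involve the Gaussian volume density and its change between two scales:
$$\vt_t(x)=\Big(\frac t\pi\Big)^m\int_Me^{-t\,d(x,y)^2}dV(y),\qquad
\delta_N(x)=|\vt_N(x)-\vt_{N/4}(x)|+\frac\kappa N .$$
After choosing a unit vector in $L_x^N$, we regard
$$s^N_x=\pi^m\vt_N(x)\,N^{-m}\,\Pi_N(\cdot,x)$$
as a section of $L^N$. Its failure to be a holomorphic Gaussian is measured by the scale invariant quantity
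$$E_N(x)=\sup_{y\in M}\Big||s_x^N(y)|-e^{-Nd(x,y)^2/2}\Big|+N^{(m-1)/2}\|\dbar s^N_x\|_{L^2}.$$

\begin{maintheo}\label{main}
Let $\gamma=1/(33(m+1)(m+2))$. There is a constant $C=C(m,v)$ such that the following hold at every point $x$ of every $(\kappa,v)$-bounded $M$.
\begin{enumerate}
\item[(a)] If $N\ge\kappa$ and $D\mid N$, then $E_N(x)\le C\delta_N(x)^\gamma$.
\item[(b)] Conversely, $\delta_N(x)\le C(E_N(x)+\kappa/N)^{1/15}$ for all $N\ge\kappa$.
\item[(c)] If $N_1\ge\kappa$ and $N_{j+1}\ge4N_j$, then $\sum_j\delta_{N_j}(x)\le C$.
\end{enumerate}
In particular, for $0<\ep<1$ the estimate
$$\Big|N^{-m}|\Pi_N(y,x)|-\frac{e^{-Nd(x,y)^2/2}}{\pi^m\vt_N(x)}\Big|\le\ep\qquad(y\in M)$$
holds for all multiples $N\ge\kappa$ of $D$ outside at most $C\ep^{-1/\gamma}$ dyadic intervals, which may depend on $x$.
\end{maintheo}

\noindent Theorem \ref{local} is a local form of (a). Where the density is close to $1$, no divisibility is needed, and we recover the leading term of \eqref{SZ} in both variables, with its phase.

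\begin{maintheo}\label{heis}
Given $m$ and $\ep,\rho>0$, there is $\delta_0>0$ with the following property. Suppose that $\Ric\ge-\kappa g$ with $\kappa\ge1$, that $N\ge\kappa/\delta_0$, and that $\vt_N(x)\ge1-\delta_0$. Then on $B=B(x,\rho/\sqrt N)$ there are a smooth unit frame of $L^N$ and a smooth map $z:B\to\C^m$ with $z(x)=0$ such that, for $y,y'\in B$,
$$\big||z(y)-z(y')|-\sqrt N\,d(y,y')\big|\le\ep,\qquad N^{m-1}\int_B|\dbar z|^2dV\le\ep,$$
and, in this frame,
$$\Big|N^{-m}\Pi_N(y,y')-\pi^{-m}e^{z(y)\cdot\overline{z(y')}-\frac12(|z(y)|^2+|z(y')|^2)}\Big|\le\ep .$$
\end{maintheo}

One would like the Kodaira map to be defined even at the exceptional scales of Theorem \ref{main}. This is false in general. It becomes true if the spectral window is enlarged, or if the Nijenhuis tensor (equivalently, $\nabla J$) is bounded. Let $\Pi_N^\Lambda$ be the spectral projector of $\Box_N$ for $[0,\Lambda N]$, so that $\Pi^1_N=\Pi_N$.

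\begin{maintheo}\label{base}
There are $C$ and $\Lambda_0$, depending only on $m$ and $v$, such that for $(\kappa,v)$-bounded $M$ and multiples $N\ge C\kappa$ of $D$:
\begin{enumerate}
\item[(a)] $C^{-1}N^m\le\Pi_N^{\Lambda_0}(x,x)\le CN^m$ for all $x$.
\item[(b)] If $|\nabla J|^2\le\kappa$, then $C^{-1}N^m\le\Pi_N(x,x)\le CN^m$ for all $x$.
\end{enumerate}
On the other hand:
\begin{enumerate}
\item[(c)] For every $\Lambda>0$ there are $m,\kappa,v$ and, for each large $N$, a $(\kappa,v)$-bounded almost complex structure on $(S^2)^m$ for which $\Pi^\Lambda_N(x,x)=0$ at some point.
\end{enumerate}
\end{maintheo}

These results concern the leading term only, and we do not expect the exponents in Theorem \ref{main} to be optimal. Theorem \ref{base}(c) with $\Lambda=1$ shows that in general no remainder tending to zero with $N$ can be uniform over the class.

We now describe the closest earlier work. In the symplectic case, \eqref{SZ} has been refined by Dai, Liu and Ma \cite{DLM}, by Ma and Marinescu \cite{MM}, and by Kordyukov, Ma and Marinescu \cite{KMM}. Their estimates are uniform under bounds on derivatives of the data, and they rest on the spectral gap. Under Ricci bounds, the results known to us are all for K\"ahler manifolds. Donaldson and Sun \cite{DS}, and then Liu and Sz\'ekelyhidi \cite{LS}, built peak sections at conical scales to prove Tian's partial $C^0$ estimate. The role of divisibility, and of the reciprocal of the volume ratio at the vertex of a cone, is explained in \cite{DS}. Zhang \cite{Zha} deduced the K\"ahler case of Theorem \ref{base}(b), with an ineffective $D$. Zhou \cite{Zho} proved uniform $L^p$ asymptotics on the diagonal, and disproved the sharp pointwise statement conjectured in \cite{DS}. These papers depend on H\"ormander's $L^2$ estimate, which is not available here.

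The paper is organized as follows. Section \ref{s-prelim} collects consequences of the Ricci bound. In \S\ref{s-frames} we construct a substitute for the preferred frames of \cite{SZ}, using volume comparison on the circle bundle and an integral formula for real $1$-forms. In \S\ref{s-scaling} we show that the Gaussian in this frame reproduces almost holomorphic sections, which gives Theorem \ref{main}. Theorems \ref{heis} and \ref{base} are proved in \S\ref{s-heis} and \S\ref{s-base}.

\section{Symplectic manifolds with a lower Ricci bound}\label{s-prelim}

\subsection{Conventions}
The letters $C,c$ denote positive constants depending only on $m$ and $v$, and $\|\cdot\|$ is the $L^2$ norm. We put $\Delta=\dv\nabla$, and norm $2$-forms so that $|\om|^2=m$. Repeated indices are summed in an orthonormal frame.

Unless stated otherwise we work in the {\it scaled picture}: we replace $(\om,g,L)$ by $(N\om,Ng,L^N)$ and drop $N$ from the notation. Then
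$$\Ric\ge-\eta g,\qquad\eta=\kappa/N\le1 .$$
The space $H=H^0_J$ is the spectral subspace of $\Box$ for $[0,1]$, and its kernel is $\Pi=N^{-m}\Pi_N$. The density $\vt_{tN}$ becomes $\vt_t$, so that $s_x=\pi^m\vt_1\Pi(\cdot,x)$ and $\delta=|\vt_1-\vt_{1/4}|+\eta$. We write $r=d(x,\cdot)$ and $B_\rho=B(x,\rho)$.

Let $P_t=e^{t\Delta}$, with kernel $p_t$. For $\Ric\ge-g$ and $0<t\le2$ we have \cite{LY,BGL}
\begin{gather}
c\,e^{-d(y,y')^2/3t}\le\vol B(y,\sqrt t)\;p_t(y,y')\le Ce^{-d(y,y')^2/5t},\label{LY}\\
|\nabla P_tf|\le CP_t|\nabla f|,\qquad\|\nabla P_tf\|_\infty\le Ct^{-1/2}\|f\|_\infty.\label{BE}
\end{gather}
We use two further standard facts \cite{Bu,Li}. The first is the Poincar\'e inequality $\int_B|f-f_B|^2\le C\rho^2\int_B|\nabla f|^2$ on balls of radius $\rho\le1$, where $f_B$ is the average. The second is the mean value inequality: if $\Ric\ge-\rho^{-2}g$, and $f\ge0$ satisfies $\Delta f\ge-\rho^{-2}f$ on $B_{2\rho}$, then $\sup_{B_\rho}f\le Cf_{B_{2\rho}}$.

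Finally, suppose that $|f|+|\nabla f|\le C$ on $B(y,1)$ and $\vol B(y,1)\ge c$. Integration over a ball of radius $c|f(y)|$ gives
\begin{equation}\label{interp}
|f(y)|\le C\|f\|^{1/(m+1)}.
\end{equation}

\subsection{The Gaussian density}
By Laplacian comparison,
$$\nu=(n+\eta r^2)\,dV-\Delta(r^2/2)$$
is a nonnegative measure. Integration by parts and Bishop's inequality give, for $t\ge1/8$,
\begin{equation}\label{nu}
\Big(\frac t\pi\Big)^m\!\int e^{-tr^2}d\nu=\Big(\frac t\pi\Big)^m\!\int(n-2tr^2+\eta r^2)e^{-tr^2}dV=2t\,\partial_t\vt_t+O(\eta/t).
\end{equation}
They also show that this quantity and $\vt_t$ are bounded. Integrating over $\frac14\le t\le1$, we get
\begin{equation}\label{nudelta}
c\int e^{-r^2/2}d\nu\le\delta\le C\int e^{-r^2/4}d\nu+C\eta .
\end{equation}

Apply \eqref{nu} to $\kappa$ times the original metric, with $\eta=1$. In the unscaled notation, it shows that $\hat\vt_t=\vt_t-C\kappa/t$ is bounded and nondecreasing for $t\ge\kappa/4$. Since $\delta_N\le\hat\vt_N-\hat\vt_{N/4}+C\kappa/N$, this proves Theorem \ref{main}(c).

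\subsection{Bounds for almost holomorphic sections}
Although $\om$ is not parallel, it is coclosed, because $*\om=\om^{m-1}/(m-1)!$. This is the only information on $\nabla J$ that we use before \S\ref{s-base}. It implies that
\begin{equation}\label{coclosed}
\int\langle\iota_{\nabla w}\om,\xi\rangle=-\int w\,\langle\om,d\xi\rangle
\end{equation}
for smooth $1$-forms $\xi$ and compactly supported Lipschitz functions $w$.

The projection onto $(0,1)$-forms has matrix $\frac12(\delta_{kj}+i\om_{kj})$, which is divergence free. Hence
\begin{equation}\label{box}
\nabla^*\nabla=2\Box+2m .
\end{equation}
Commuting covariant derivatives gives
\begin{equation}\label{weitz}
\nabla(\nabla^*\nabla s)=(\nabla^*\nabla+\Ric+\mathcal F)\nabla s,\qquad(\mathcal F\xi)_k=-4i\om_{jk}\xi_j,
\end{equation}
since the term containing $\nabla_j\om_{jk}$ vanishes. Here $\mathcal F=4$ on $(0,1)$-forms and $\mathcal F=-4$ on $(1,0)$-forms.

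\begin{lem}\label{sup}
Let $Q_t=e^{-t\nabla^*\nabla}$. For $0<t\le1$ we have $|Q_ts|\le P_t|s|$ and $|\nabla Q_ts|\le CP_t|\nabla s|$. For $u\in H$,
$$|u(y)|+|\nabla u(y)|\le C\,\vol B(y,1)^{-1/2}\|u\| .$$
\end{lem}

\begin{proof}
If $\mathcal R\ge-A$ is a hermitian endomorphism of a hermitian bundle with connection, then $|e^{-t(\nabla^*\nabla+\mathcal R)}\xi|\le e^{At}P_t|\xi|$ \cite{HSU}. With \eqref{weitz} this gives the first two bounds. By \eqref{box}, $u=Q_1u'$ with $\|u'\|+\|\nabla u'\|\le C\|u\|$. Now use $P_1f(y)\le p_2(y,y)^{1/2}\|f\|$ and \eqref{LY}.
\end{proof}

\section{Circle bundles and preferred frames}\label{s-frames}

Throughout this section $M$ is $(\kappa,v)$-bounded at $x$. If $e$ is a unit frame and $\nabla e=-ia\otimes e$, we call the real $1$-form $a$ its {\it potential}. The frame $e^{i\phi}e$ has potential $a-d\phi$.

\subsection{Holonomy of short loops}
In this subsection the metric and the bundle are {\it not} scaled. A short loop need not bound a small disc, so the curvature alone does not control its holonomy. The next lemma adapts the volume count for short loops on covering spaces \cite{An} to the circle bundle. Connection metrics on this bundle have been used in geometric quantization by Hattori \cite{Ha}.

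\begin{lem}\label{hol}
There are $c_0,C_0>0$, depending only on $m$ and $v$, such that every loop of length $\ell\le c_0\kappa^{-1/2}$ based in $B(x,\kappa^{-1/2})$ has holonomy $e^{i\theta}$ in $L^D$ with $|\theta|\le C_0\ell^2$.
\end{lem}

\begin{proof}
Let $X$ be the unit circle bundle of $L$, with connection form $\alpha$ and metric $g+\lambda^2\alpha^2$. Its Ricci tensor is $\Ric-2\lambda^2g$ on horizontal vectors and $2m\lambda^2$ on the vertical unit vector. The mixed terms are multiples of $d^*\om=0$ \cite[9.36]{Be}. So the Ricci curvature of $X$ is at least $-(\kappa+2\lambda^2)$.

Let $q=\lfloor1/v\rfloor$. Let $\beta(\tau)c_{n+1}$ be the volume of the unit ball in the $(n+1)$-dimensional hyperbolic space of Ricci curvature $-3\tau^2$. Since $(q+1)v>1$, we can fix $\tau\in(0,1)$ with
$$(q+1)\,v\,(1-\tau)^{n+1}>\beta(\tau).$$
Put $c_0=\tau^2/q$, $\rho=q\ell/\tau$, $\rho'=(1-\tau)\rho$ and $\lambda=\tau/\rho$. Then $\kappa\rho^2\le\tau^2$. By Bishop's inequality, balls of radius $\rho$ in $X$ have volume at most $\beta(\tau)c_{n+1}\rho^{n+1}$.

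Let the loop be based at $y$, let $h\in S^1$ be its holonomy in $L$, and fix $p\in X_y$. The points $h^jp$, $0\le j\le q$, lie within $q\ell=\tau\rho$ of $p$. Let $p'\in X_{y'}$ be the parallel transport of $p$ along a minimal geodesic to $y'$. Then $B_X(p,\rho)$ contains the $q+1$ arcs
$$\{e^{i\phi}h^jp':\ \lambda^2\phi^2+d(y,y')^2<\rho'^2\},\qquad0\le j\le q.$$
If the angles between the $h^j$ were all at least $2\rho/\lambda$, these arcs would be disjoint. We would then have
\begin{align*}
\vol B_X(p,\rho)&\ge(q+1)\int_{-\rho'}^{\rho'}\vol B\big(y,\sqrt{\rho'^2-t^2}\big)\,dt\\
&\ge(q+1)\,v\,c_{n+1}\rho'^{\,n+1},
\end{align*}
contrary to the choice of $\tau$. So for some $1\le j\le q$, $h^j$ has argument less than $2\rho/\lambda=2q^2\ell^2/\tau^3$ in absolute value. As $j$ divides $D$, the lemma follows.
\end{proof}

\begin{lem}\label{gauge}
For $\rho\le c\kappa^{-1/2}$, the bundle $L^D$ has a smooth unit frame on $B(x,\rho/2)$ whose potential is bounded by $C\rho$.
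\end{lem}

\begin{proof}
Since $\kappa\ge1$, we may choose $c$ so that $4\rho\le c_0\kappa^{-1/2}$ and $A:=16C_0\rho^2<1/4$. Let $B=B(x,\rho)$, and fix a unit vector in $L^D_x$. By Lemma \ref{hol}, its transports to $y\in B$ along paths of length less than $\rho$ span an arc $I_y$ of length at most $A/4$. Such transports provide smooth local frames. Patching them by a partition of unity and normalizing, we get a smooth unit frame $e_0$ on $B$ with $e_0(y)\in I_y$. Let $a_0$ be its potential.

Along a path $\Gamma$ in $B$ that starts at $x$ and has length at most $3\rho$, the transported vector stays within angle $A$ of $e_0$. By continuity, $|\int_\Gamma a_0|\le2A$. Prefixing a geodesic from $x$, we find that $|\int_\Gamma a_0|\le4A$ for every path in $B$ of length at most $2\rho$. It follows that for every loop $\Gamma$ in $B$,
$$\Big|\int_\Gamma a_0\Big|\le A'\,\ell(\Gamma),\qquad A'=4A/\rho=64C_0\rho.$$
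Indeed, if $\ell\ge\rho$ we cut the loop into $\lfloor\ell/\rho\rfloor$ equal pieces. If $\ell<\rho$, the integral has modulus less than $1$, so it is the principal argument of the holonomy, and Lemma \ref{hol} applies.

As in McShane's extension formula, put
$$\phi(y)=\inf_\Gamma\Big(A'\ell(\Gamma)+\int_\Gamma a_0\Big),$$
where $\Gamma$ runs over paths in $B$ from $x$ to $y$. The bound on loops makes $\phi$ finite. Also $\phi(y')-\phi(y)\le A'\ell(\Gamma)+\int_\Gamma a_0$ for every path in $B$ from $y$ to $y'$. So $\phi$ is locally Lipschitz, and $|a_0-d\phi|\le A'$ almost everywhere. Mollification gives a smooth $\tilde\phi$ with $|a_0-d\tilde\phi|\le2A'$ on $B(x,\rho/2)$. Take the frame $e^{i\tilde\phi}e_0$.
\end{proof}

\subsection{Smoothing the distance}\label{s-smooth}
We return to the scaled picture. Until the end of the proof of Theorem \ref{local}, we assume that $D\mid N$ and that $\delta$ is smaller than a suitable constant depending on $m$ and $v$. Put
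$$R=\log(1/\delta),\qquad\ep=\delta^{1/8}.$$
We write $A\lesssim B$, or $A=\tO(B)$, when $|A|\le CR^CB$. Recall that $\eta\le\delta$.

The following lemma is a form of the Hessian estimate of Cheeger and Colding \cite{CC1}. We use parabolic approximation, as in \cite{CN}.

\begin{lem}\label{cone}
There is a smooth function $b$ on $M$ with
$$|\nabla b|\le C(1+r),\qquad|b-\tfrac12r^2|\le C\ep(1+r),\qquad\int_{B_R}|\nabla^2b-g|\,e^{-r^2}\lesssim\ep^3 .$$
\end{lem}

\begin{proof}
Let $b_t=P_t(r^2/2)$. By \eqref{LY} and \eqref{BE}, $|\nabla b_t|\le C(1+r)$ and $|b_t-b_0|\le C\sqrt t\,(1+r)$ for $t\le1$. Put $h(t)=b_t(x)$ and $t_0=1/5$. Then $h(0)=0$ and
$$h'(t)=n+O(\eta)-\int p_t(x,\cdot)\,d\nu .$$
So $h(t_0)\le nt_0+C\eta$, and $h'(t_0)\ge n-C\delta$ by \eqref{LY} and \eqref{nudelta}.

Bochner's formula reads $(\Delta-\partial_t)\frac12|\nabla b_t|^2=|\nabla^2b_t|^2+\Ric(\nabla b_t,\nabla b_t)$. Since $\frac12|\nabla b_0|^2=b_0$, it gives
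$$\int_0^{t_0}P_{t_0-t}\big(|\nabla^2b_t|^2\big)(x)\,dt\le h(t_0)+C\eta .$$
Also $P_{t_0-t}(\Delta b_t)(x)=h'(t_0)$. Therefore
$$\int_0^{t_0}P_{t_0-t}\big(|\nabla^2b_t-g|^2\big)(x)\,dt\le h(t_0)+C\eta-2t_0h'(t_0)+nt_0\le C\delta .$$
For $t\le\ep^2\le1/30$ we have $p_{t_0-t}(x,\cdot)\ge ce^{-2r^2}$. Hence some $t\in(0,\ep^2)$ satisfies $\int|\nabla^2b_t-g|^2e^{-2r^2}\le C\delta/\ep^2=C\ep^6$. Take $b=b_t$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Preferred frames}
On $\C^m$, the standard unit frame has potential
$$a_*=\iota_{\nabla(r^2/2)}\om .$$
On $M$ this formula defines a $1$-form almost everywhere. It satisfies $|a_*|=r$ and $a_*(\nabla r)=0$, and $r\,dr+ia_*$ has type $(1,0)$. We have no pointwise control of $da_*$, which involves $\nabla J$. We show nevertheless that $a_*$ is close to a true potential.

Below we use smooth cutoffs with bounded gradients supported in $\{R/4\le r\le R\}$. Every term in which a cutoff is differentiated contains a factor of size at most $Ce^{-r^2/2}$, and its other factors are bounded by powers of $1/\delta$. Since $e^{-R^2/32}$ is smaller than any power of $\delta$, such a term is $O(\delta)$. We call these terms, and the corresponding tails of Gaussian integrals, {\it negligible}.

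\begin{prop}\label{frame}
There is a smooth unit frame $\sigma$ on $B_R$ whose potential $a$ satisfies
$$|a|\lesssim\ep^{-1},\qquad\int_{B_{R/2}}|a-a_*|^2e^{-r^2}\lesssim\ep .$$
\end{prop}

\begin{proof}
{\it Step 1: a coclosed potential.}
The $(N/D)$-th power of a frame from Lemma \ref{gauge} is a unit frame on $B_{5R}$. In the scaled picture its potential satisfies $|a_1|\le CR$ and $da_1=2\om$. In particular $B_{5R}\ne M$, so we can minimize $\int_{B_{4R}}|a_1-d\phi_1|^2$ over $\phi_1\in H^1_0(B_{4R})$.

The minimizer gives a smooth potential $a_2=a_1-d\phi_1$ with $d^*a_2=0$. It is harmonic, because $d^*\om=0$. Thus $\Delta|a_2|^2\ge-2\eta|a_2|^2$, and the mean value inequality gives $|a_2|\le CR$ on $B_{2R}$.

{\it Step 2: small weighted divergence.}
Let $V=2\chi\nabla b$, where $\chi$ is a cutoff supported in $B_{2R}$ and equal to $1$ on $B_R$. Solve on $M$
$$\Delta\phi-d\phi(V)-\ep\phi=-a_2(V).$$
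By the maximum principle there is a unique solution, and $\|\phi\|_\infty\le CR^2/\ep$. The identity $\phi=P_t\phi-\int_0^tP_s\Delta\phi\,ds$ and \eqref{BE} give
$$\|\nabla\phi\|_\infty\le Ct^{-1/2}\|\phi\|_\infty+Ct^{1/2}\big(R\|\nabla\phi\|_\infty+R^2\big).$$
Taking $t=cR^{-2}$, we see that the potential $a=a_2-d\phi$ satisfies $|a|\lesssim\ep^{-1}$.

Put $d\mu=e^{-2b}dV$ and $\dv_\mu\xi=\dv\xi-2\xi(\nabla b)$. On $B_R$ we have
$$\dv_\mu a=-\ep\phi,\qquad d\mu=(1+\tO(\ep))\,e^{-r^2}dV .$$
Let $\zeta$ be a cutoff supported in $B_R$ and equal to $1$ on $B_{R/2}$. Multiply the first identity by $\zeta^2\phi$ and integrate. Up to a negligible term,
\begin{equation}\label{divsmall}
\ep\int\zeta^2\phi^2d\mu=\int\zeta^2\langle d\phi,a_2-d\phi\rangle\,d\mu\le\frac14\int\zeta^2|a_2|^2d\mu\lesssim1 .
\end{equation}

{\it Step 3: the norm of $a$.}
Two integrations by parts give the weighted form of Yano's formula \cite{Ya}: for a compactly supported real $1$-form $\xi$,
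$$\int(\dv_\mu\xi)^2d\mu=\int\Big(\nabla_j\xi_k\nabla_k\xi_j+(\Ric+2\nabla^2b)(\xi,\xi)\Big)d\mu .$$
Splitting $\nabla\xi$ into its symmetric and skew parts shows that $\nabla_j\xi_k\nabla_k\xi_j\ge-\frac12|d\xi|^2$.

Take $\xi=\zeta a$. The left side is $\tO(\ep)$ by \eqref{divsmall}, and $\frac12|d\xi|^2=2m\zeta^2$ up to negligible terms. By Lemma \ref{cone} and the bound on $|a|$,
$$\int(\Ric+2\nabla^2b)(\xi,\xi)\,d\mu\ge2\int|\xi|^2d\mu-\tO\big(\ep^{-2}(\eta+\ep^3)\big).$$
Hence $\int\zeta^2|a|^2d\mu\le m\int\zeta^2d\mu+\tO(\ep)$. With $w=\zeta^2e^{-r^2}$, this gives
$$\int w|a|^2\le m\int w+\tO(\ep).$$

{\it Step 4: comparison with $a_*$.}
Identity \eqref{coclosed} with $\xi=a$, and \eqref{nu} with $t=1$, give
$$\int w\langle a_*,a\rangle=m\int w+O(\delta),\qquad\int w|a_*|^2\le m\int w+O(\delta).$$
Expanding the square, we conclude that $\int w|a-a_*|^2\lesssim\ep$.
\end{proof}

\section{Scaling asymptotics for peak sections}\label{s-scaling}

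The following local statement contains Theorem \ref{main}(a).

\begin{theo}\label{local}
Let $M$ be $(\kappa,v)$-bounded at $x$, and let $N\ge\kappa$ be a multiple of $D$. In the scaled picture,
$$\big\||s_x|-e^{-r^2/2}\big\|+\|\dbar s_x\|\le C\delta^{1/(33(m+2))},$$
and $\big||s_x|-e^{-r^2/2}\big|\le C\delta^\gamma$ on $B(x,\eta^{-1/2})$.
\end{theo}

\begin{proof}
By Lemma \ref{sup} the left sides are bounded, so we may assume that $\delta$ is small. By that lemma and \eqref{interp}, the second assertion follows from the first.

Let $\sigma$ and $a$ be as in Proposition \ref{frame}. Let $\zeta$ now be a cutoff supported in $B_{R/2}$ and equal to $1$ on $B_{R/4}$. Put
$$T=\ep^{-1/(2m+4)},\qquad f_t=\zeta e^{-tr^2/2},\qquad\psi_t=f_t\sigma\qquad(1\le t\le T).$$
Since $r\,dr+ia_*$ has type $(1,0)$, Proposition \ref{frame} gives $\|\dbar\psi_1\|\lesssim\sqrt\ep$. Since $\Box>1$ on $H^\perp$,
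\begin{equation}\label{psi1}
\|\psi_1-\Pi\psi_1\|\le\|\dbar\psi_1\|\lesssim\sqrt\ep .
\end{equation}
We shall show that
$$W(t)=\Big(\frac{t+1}2\Big)^m\,\Pi\psi_t$$
is nearly independent of $t$, and that $W(T)$ is close to $s_x$.

{\it Step 1: a differential equation.}
Let $u\in H$ with $\|u\|=1$, and write $u=F\sigma$ on $B_R$. By Lemma \ref{sup},
\begin{equation}\label{F}
|F|\le C,\qquad|dF|\le C(1+|a|).
\end{equation}
With $g$ extended complex bilinearly,
$$(\nabla u,\nabla\psi_t)=\int g\big(dF-iFa,\ df_t+if_ta\big).$$
Replace $a$ by $a_*$, first in the second argument and then in the first. The first change costs at most $\|\nabla u\|\,\|f_t(a-a_*)\|\lesssim\sqrt\ep$. The second costs $\tO(t\sqrt\ep)$, because $|df_t+if_ta_*|\lesssim te^{-r^2/2}$.

Both cross terms are now negligible. For $\int Fg(a_*,df_t)$ this holds because $a_*(\nabla r)=0$. For $\int f_tg(dF,a_*)$ it follows from \eqref{coclosed} with $w=f_t$ and $\xi=dF$. What remains is $\int g(dF,df_t)+\int r^2Ff_t$. Up to negligible terms,
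$$\int g(dF,df_t)=t\int Ff_t\,\Delta(r^2/2)-t^2\int r^2Ff_t .$$
By \eqref{nudelta}, replacing $\Delta(r^2/2)$ by $n\,dV$ costs $O(t\delta)$. Since $r^2\psi_t=-2\partial_t\psi_t$, we obtain
$$(\nabla u,\nabla\psi_t)=\big(u,\ 2mt\,\psi_t+2(t^2-1)\partial_t\psi_t\big)+\tO(t\sqrt\ep).$$
By \eqref{box}, the left side is $(u,(2\Box+2m)\Pi\psi_t)$. Take the supremum over $u$, and note that $T^{m+1}\sqrt\ep=1/T$. This gives
\begin{equation}\label{ode}
\|(t^2-1)W'-\Box W\|\le\mathcal E:=CR^C/T\qquad(1\le t\le T).
\end{equation}
As $\delta$ is small, $\mathcal E<1$ and $T>2$.

{\it Step 2: integration from the singular point.}
At $t=1$, \eqref{ode} says that $\|\Box W(1)\|\le\mathcal E$. On $H$ the operator $\Box$ has norm at most $1$. So $Y(t)=\|W(t)-W(1)\|+2\mathcal E$ satisfies
$$Y'\le\frac Y{t^2-1}$$
almost everywhere. Directly from its definition, $W'$ is bounded on $[1,2]$, so $Y(1+\mathcal E)\le C\mathcal E$. Gronwall's inequality yields
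\begin{equation}\label{WT}
\|W(T)-W(1)\|\le C\mathcal E\Big(\frac{2+\mathcal E}{\mathcal E}\Big)^{1/2}\lesssim T^{-1/2}.
\end{equation}
No spectral gap has been used. It matters only that the window $[0,1]$ ends below $2$, the first positive eigenvalue of the flat model.

{\it Step 3: the narrow Gaussian.}
For $y\in B_R$ define $k_y\in H$ by $(u,k_y)=u(y)/\sigma(y)$. Then $\Pi\psi_T=\int f_T(y)k_y\,dV(y)$. By \eqref{F}, $\|k_y\|\le C$ and $\|d_yk_y\|\le C(1+|a|)$.

Let $\rho=R/\sqrt T\le1$. By Proposition \ref{frame}, the average of $|a|^2$ over $B_\rho$ is $\tO(1+T^m\ep)=\tO(1)$. Apply the Poincar\'e inequality to the components of $k_y$ in an orthonormal basis of $H$. It provides $y_0\in B_\rho$ such that the average of $\|k_y-k_{y_0}\|$ over $B_\rho$ is $\tO(\rho)$.

Transport $\sigma(y_0)$ along a minimal geodesic to a unit vector $e\in L_x$, and put $k=\Pi(\cdot,x)e$. The gradient bound in Lemma \ref{sup} gives $\|k-k_{y_0}\|\le C\rho$. Moreover $T^m\vol B_\rho\lesssim1$, and $T^m\int_{r>\rho}e^{-Tr^2/2}\le Ce^{-R^2/4}$. Hence
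\begin{align*}
W(T)&=\Big(\frac{T+1}2\Big)^m\Big(\int e^{-Tr^2/2}\Big)k+\tO(T^{-1/2})\\
&=\pi^m\vt_{T/2}\,k+\tO(T^{-1/2}).
\end{align*}
By \eqref{nu} and \eqref{nudelta}, $|\vt_{T/2}-\vt_1|\le CT^m\delta$. We may use $e$ as the unit vector in the definition of $s_x$. Together with \eqref{WT}, this gives
$$\|s_x-\Pi\psi_1\|\lesssim T^{-1/2}=\delta^{1/(32(m+2))}.$$
Finally, $\|\dbar s_x\|\le\|\dbar\psi_1\|+\|s_x-\Pi\psi_1\|$. The theorem now follows from \eqref{psi1}, after absorbing the powers of $R$ into the exponent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Write $s=s_x$, $E=E_N(x)$, $w=|s|^2$ and $w_0=e^{-r^2}$. The norms $\|s\|$, $\|\nabla s\|$ and $\|s\|_\infty$ are bounded. Also $\|\Box s\|\le\|\dbar s\|\le E$ and $\|w-w_0\|_\infty\le CE$. We have
\begin{align*}
\Delta w&=2|\nabla s|^2-4mw-4\operatorname{Re}\langle\Box s,s\rangle,\\
|dw|^2&=2w|\nabla s|^2+O(w|\nabla s||\dbar s|),
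\end{align*}
the second because $(1,0)$-forms are isotropic for $g$. Inserting these in $\int|dw|^2=-\int w\Delta w$ gives
$$\int(nw^2-|dw|^2)=O(E).$$
The measures $w\,dV$, $w_0\,dV$, $\Delta w$ and $\Delta w_0$ have bounded total variation, and
$$\int(|dw|^2-|dw_0|^2)=-\int(w-w_0)\,\Delta(w+w_0).$$
So we may replace $w$ by $w_0$, and obtain $\int(n-4r^2)e^{-2r^2}=O(E)$. By \eqref{nu}, $\int e^{-2r^2}d\nu\le C(E+\eta)$. By H\"older's inequality,
$$\int e^{-r^2/4}d\nu\le\Big(\int e^{-2r^2}d\nu\Big)^{1/15}\Big(\int e^{-r^2/8}d\nu\Big)^{14/15}\le C(E+\eta)^{1/15}.$$
Now apply \eqref{nudelta}.
\end{proof}

For the last assertion of Theorem \ref{main}, note that $\vt_N\ge c$. By (a), an exceptional $N$ therefore has $\delta_N\ge c\,\ep^{1/\gamma}$. Choose one such $N$ from every third exceptional dyadic interval, and apply (c).

\section{Heisenberg coordinates}\label{s-heis}

We recover the phase of the kernel from its modulus. The argument resembles Hudson's characterization of Gaussian states \cite{Hu}.

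\begin{lem}\label{rigid}
Let $K$ be a continuous positive semidefinite hermitian kernel on $\R^{2m}$. Suppose that $|K(y,y')|=\pi^{-m}e^{-|y-y'|^2/2}$ and
$$\int K(y,w)K(w,0)\,dw=K(y,0)>0 .$$
Then there is a real linear isometry $y\mapsto z$ from $\R^{2m}$ onto $\C^m$ for which $K(y,y')=\pi^{-m}e^{z\cdot\bar z'-\frac12(|z|^2+|z'|^2)}$.
\end{lem}

\begin{proof}
The kernel $\pi^mK$ is the Gram matrix of a family of unit vectors in a Hilbert space. The corresponding rank one projectors $q_y$ satisfy $\tr(q_yq_{y'})=e^{-|y-y'|^2}$. This is also the Gram matrix of the vectors
$$\phi_y=\big(e^{-y\cdot y}(2^{|\alpha|}/\alpha!)^{1/2}y^\alpha\big)_\alpha,$$
which span a dense subspace of $\ell^2$. So $q_y$ is the image of $\phi_y$ under a linear isometry into the Hilbert--Schmidt operators. It therefore extends to an entire function of $y\in\C^{2m}$, of norm at most $e^{2|y|^2}$.

Let $G(y,y')=\tr(q_0q_yq_{y'})$. For real arguments,
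$$G(y,y')=\pi^{3m}K(0,y)K(y,y')K(y',0).$$
The product $G(y,y')G(y',y)$ is the exponential of a polynomial for real arguments, hence for all arguments. Thus $G$ has no zeros. By its growth, it is the exponential of a polynomial of degree at most two. It follows that
$$K(y,y')=\pi^{-m}e^{-|y-y'|^2/2+i\Phi(y,y')},$$
where $\Phi$ is a real polynomial of degree at most two that vanishes when $y=0$, when $y'=0$, and when $y=y'$. So $\Phi=\langle Ay,y'\rangle$ with $A$ skew.

The integral in the hypothesis equals $\pi^{-m}e^{-(|y|^2+|Ay|^2)/4}$. Hence $|Ay|=|y|$, and $A$ is an orthogonal complex structure. Choose $z$ so that $\Phi=\operatorname{Im}(z\cdot\bar z')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heis}]
If the theorem fails, there are counterexamples $(M_i,x_i)$, taken in the scaled picture, with $\eta_i\to0$ and $\liminf\vt_1(x_i)\ge1$. The density $\vt_1$ is an average of volume ratios of balls, with positive weight at every radius. So the Bishop--Gromov inequality gives $\vol B(x_i,t)/(c_nt^n)\to1$ for every $t$. The same inequality, and the inclusion $B(y,t)\supset B(x_i,t-d(x_i,y))$, extend this to all balls of bounded radius at bounded distance from $x_i$, uniformly. By the almost maximal volume theorem and volume convergence \cite{CC1,CC2}, $(M_i,x_i,dV)$ converges to $\R^{2m}$ with Lebesgue measure in the pointed measured Gromov--Hausdorff sense.

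Increase $\kappa_i$ so that $\eta_i$ still tends to zero, but slowly. Then $M_i$ is $(\kappa_i,2/3)$-bounded at every point of $B(x_i,\eta_i^{-1/2})$, and $D=1$ for this value of $v$. Moreover $\delta(y)\to0$ and $\vt_1(y)\to1$, uniformly at bounded distance from $x_i$. For such $y$, Theorem \ref{local} shows that
\begin{equation}\label{mod}
|\Pi(\cdot,y)|-\pi^{-m}e^{-d(\cdot,y)^2/2}\to0,
\end{equation}
both in $L^2(M_i)$ and uniformly on bounded sets. It also shows that $\|\dbar s_y\|\to0$.

On any fixed ball, $e=s_{x_i}/|s_{x_i}|$ is therefore a smooth unit frame for large $i$. Let $K_i$ be the kernel $\Pi$ in this frame, so that $K_i(y,x_i)>0$. By Lemma \ref{sup}, the $K_i$ are uniformly Lipschitz on bounded sets. A subsequence converges locally uniformly to a positive semidefinite kernel $K$ on $\R^{2m}$. The identity $\Pi^2=\Pi$ passes to the limit, since the $L^2$ convergence in \eqref{mod} controls the tails.

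Thus Lemma \ref{rigid} applies. Composing its isometry with Gromov--Hausdorff approximations, we get maps $z$ that satisfy the distance and kernel estimates of the theorem with errors $o(1)$.

It remains to make $z$ smooth and almost holomorphic. Choose $y_1,\dots,y_m\in M_i$ with $z(y_j)$ tending to the standard basis of $\C^m$. On the ball in question,
$$\frac{K_i(y,y_j)}{K_i(y,x_i)}=e^{z_j(y)-1/2}(1+o(1)).$$
So the left side equals $e^{\tilde z_j(y)-1/2}$ with $\tilde z_j=z_j+o(1)$. Any jumps of $\tilde z_j$ are $o(1)$ and lie in $2\pi i\mathbb Z$, so $\tilde z_j$ is smooth. The left side is, up to a bounded constant factor, the quotient $s_{y_j}/s_{x_i}$. Hence $\dbar\tilde z_j\to0$ in $L^2$ on the ball. The map $\tilde z-\tilde z(x_i)$ has all the required properties for large $i$, which is a contradiction.
\end{proof}

\section{Base points of the Kodaira map}\label{s-base}

\subsection{Lower bounds at every scale}
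The upper bounds in Theorem \ref{base} follow from the proof of Lemma \ref{sup}. For the lower bounds it suffices to find, in the scaled picture, a section $u$ in the spectral subspace with $\|u\|\le C$ and $|u(x)|\ge c$.

\begin{proof}[Proof of Theorem \ref{base}(a)]
Cutting off a power of a frame from Lemma \ref{gauge} gives a section $s$ supported in $B_1$, with $|s(x)|=1$ and $|s|+|\nabla s|\le C$. We have $\|Q_ts-s\|\le\sqrt t\,\|\nabla s\|$. By Lemma \ref{sup} and \eqref{interp}, $|Q_ts(x)|\ge1/2$ for some $t=t(m,v)>0$. Writing $Q_t=Q_{t/2}Q_{t/2}$, we get
$$|(1-\Pi^\Lambda)Q_ts(x)|\le p_t(x,x)^{1/2}e^{-t\Lambda}\|s\| .$$
This is at most $1/4$ for a suitable $\Lambda=\Lambda_0(m,v)$. Take $u=\Pi^{\Lambda_0}Q_ts$.
\end{proof}

\begin{lem}\label{gap}
If $|\nabla J|^2\le\eta\le1/2$ in the scaled picture, then $\|\dbar u\|\le C\eta^{1/4}\|u\|$ for $u\in H$.
\end{lem}

\begin{proof}
Let $\Box s=\lambda s$ with $\|s\|=1$ and $\lambda\le1$, and put $\xi=\dbar s$. Pairing \eqref{weitz} with $\nabla s$ gives $\|\nabla^2s\|\le C$. We have $\Box s=-\nabla_j\xi_j$ and $-2i\om_{jk}\xi_j=2\xi_k$. Integrating by parts twice, we find
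$$\lambda^2=\int\nabla_k\xi_j\,\overline{\nabla_j\xi_k}+\int\Ric(\xi,\bar\xi)+2\|\xi\|^2 .$$
Let $S$ be the tensor obtained from $\nabla^2s$ by projecting its second index onto type $(0,1)$. Then $\nabla\xi=S+O(|\nabla J||\nabla s|)$. Only the component of $\nabla^2s$ of type $(0,1)\otimes(0,1)$ contributes to $S_{kj}\overline{S_{jk}}$. That component is symmetric, because $\om$ has type $(1,1)$. So $S_{kj}\overline{S_{jk}}\ge0$, and
$$\lambda^2\ge(2-\eta)\lambda-C\sqrt\eta .$$
As $\lambda\le1$, this forces $\lambda\le C\sqrt\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{base}(b)]
We multiply peak sections, as in \cite{DS,Zha}. By Theorem \ref{main}(a) and (c), there is $j\le j_0(m,v)$ such that, with $k=16^j$, we have $E_{N'}(x)\le1/2$ for all multiples $N'$ of $D$ in $[N/2k,2N/k]$. Here we use that $N\ge C\kappa$ with $C$ large. For the same reason we can write $N=N_1+\dots+N_k$, where each $N_i$ is such a multiple and $N_i\ge2\kappa$.

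Let $s=s_x^{N_1}\cdots s_x^{N_k}$. In the scaled picture for $N$, Lemmas \ref{sup} and \ref{gap} give
$$|s(x)|\ge2^{-k},\qquad\|s\|+\|s\|_\infty+\|\nabla s\|_\infty\le C,\qquad\|\dbar s\|\le C\eta^{1/4}.$$
So $\|s-\Pi s\|\le C\eta^{1/4}$. By Lemma \ref{sup} and \eqref{interp}, $|\Pi s(x)|\ge2^{-k-1}$ once $\eta$ is small enough. Take $u=\Pi s$.
\end{proof}

\subsection{An example with base points}
We prove Theorem \ref{base}(c) by making $J$ non-integrable at the scale $N^{-1/2}$, near a smoothed cone point.

Give $S^2$ action-angle coordinates $(\mu,\theta)\in[0,\frac12]\times\R/2\pi\mathbb Z$, with $\om=d\mu\wedge d\theta$. Let $h$ be smooth on $[0,\frac12]$, positive inside and zero at the ends, with $h'(0)=2=-h'(\frac12)$. Then $d\mu^2/h+h\,d\theta^2$ is a smooth compatible metric, of curvature $-h''/2$. We take
$$h_N(\mu)=h_\infty(\mu)+N^{-1}\chi(\mu)\varphi(N\mu),$$
where the three smooth functions on the right are fixed as follows:
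\begin{itemize}
\item $h_\infty$ is positive inside, equals $\mu$ on $[0,\frac14]$, and equals $1-2\mu$ near $\frac12$;
\item $\chi\ge0$ equals $1$ on $[0,\frac14]$ and vanishes near $\frac12$;
\item $\varphi$ is concave, $\varphi(0)=0$, $\varphi'(0)=1$, $\varphi''<0$ on $[0,1]$, and $\varphi$ is constant on $[2,\infty)$.
\end{itemize}
The curvature of these metrics is bounded below independently of $N$.

Fix a nonzero $\psi\in C_c^\infty((0,1)^2)$. On $S^2\times S^2$ consider the compatible metric
$$g_N=\sum_{j=1}^2\Big(\frac{d\mu_j^2}{H_j}+H_j\,d\theta_j^2\Big),\qquad
H_1=\frac{h_N(\mu_1)}{1+\psi(N\mu_1,N\mu_2)},\quad H_2=h_N(\mu_2).$$
In the variables $t_j=N\mu_j$, the metric $Ng_N$ on $\{\mu_1,\mu_2<\frac14\}$ is the restriction of a fixed metric on $\R^4$. Before the perturbation its Ricci curvature is positive on the support of $\psi$. We take $\psi$ so small in $C^2$ that this remains true. Then the $g_N$ have a uniform lower Ricci bound, and they are uniformly equivalent to the round product metric. So for each $k$, their $k$-th Cartesian powers are $(\kappa,v)$-bounded with $\kappa,v$ independent of $N$.

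Let $x$ be the point $\mu_1=\mu_2=0$. On $\{\mu_1,\mu_2<\frac12\}$ the bundle $L^N$ has a unit frame $e$ with potential $a=2N\sum\mu_jd\theta_j$. The torus action lifts to $L^N$, preserving the connection and $e$. Put
$$\beta=2N\sum_j\frac{\mu_j\,d\mu_j}{H_j},$$
so that $\beta+ia$ has type $(1,0)$. For an invariant section $s=u(\mu)e$ we have, in the scaled picture,
$$\|\nabla s\|^2=\int\big(|du|^2+|\beta|^2|u|^2\big),\qquad2\|\dbar s\|^2=\int|du+u\beta|^2 .$$
Also $|\beta|^2\ge c(t_1+t_2)$. On $\{\mu_1,\mu_2<\frac14\}$,
$$\beta=\frac{2(1+\psi(t_1,t_2))\,t_1\,dt_1}{t_1+\varphi(t_1)}+\frac{2t_2\,dt_2}{t_2+\varphi(t_2)},$$
and this form is not closed.

We claim that $\Box\ge\lambda_0>0$ on invariant sections, for all large $N$. Otherwise there is a sequence of invariant sections with $\|s\|=1$ and $\|\dbar s\|\to0$, along which $N\to\infty$. By \eqref{box}, $\|\nabla s\|$ is bounded. By Rellich's theorem and the growth of $|\beta|$, a subsequence of the functions $u$ converges to a nonzero solution of $du=-u\beta$ on $\R^4$. Such a solution is smooth, and uniqueness for linear differential equations along paths shows that it has no zeros. Then $\beta=-du/u$ is closed, a contradiction.

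On the $k$-th Cartesian power, $\Box$ is the sum of the operators of the factors. Hence $\Box\ge k\lambda_0$ on sections invariant under the $2k$-torus. Choose $k>\Lambda/\lambda_0$. Then every section in the range of $\Pi^\Lambda$ has torus average zero. The torus fixes $(x,\dots,x)$ and acts trivially on the fiber over it, so averaging does not change the value of a section there. All these sections therefore vanish at $(x,\dots,x)$. \qed

\begin{rem}
For $\psi=0$ there is a nonzero invariant holomorphic section. Using it as a test section shows that, for small $\psi\ne0$, the operator $\Box_N$ on $S^2\times S^2$ has an eigenvalue in $[\lambda_0N,N/2]$ for all large $N$. Thus the spectral gap of \cite{GU,MM} does not hold uniformly under the hypotheses of Theorem \ref{main}, even in dimension four.
\end{rem}

\end{document}
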